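\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}

\title{An El-Zahar theorem for specified vertices\\ in graphs with partial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ and $W$ a set of $w$ vertices of $G$. Let
$w=n_1+\dots+n_k$, where every $n_i\ge3$ and exactly $q$ of the $n_i$ are odd.
We prove that if $w$ is large, $w\ge 3k+2$, and every vertex of $W$ has degree at least
$\frac12\max\{n+1,\ w+q+\min\{n-w,q-1\}\}$, then $G$ has $k$ disjoint cycles of which
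the $i$th contains exactly $n_i$ vertices of $W$. Neither term can be lowered.
For $w\le 3k+1$ the same holds with $n+2\sqrt n$ in place of $n+1$, and for $w=3k$
a term of order $\sqrt n$ is needed. In particular, Wang's conjecture on partial degree
conditions holds for all large $n$.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs and follow \cite{Diestel} for standard notation.
For $W\subseteq V(G)$, let $\delta(W)$ be the least degree in $G$ of a vertex of $W$,
and let $\delta(G)=\delta(V(G))$. A \emph{partial degree condition} bounds $\delta(W)$
and assumes nothing about the other vertices. The basic result of this kind extends
Dirac's theorem.

\begin{thm}[Bollob\'as and Brightwell \cite{BB}, Shi \cite{Shi}]\label{BBS}
If $G$ is a $2$-connected graph of order $n$ and $\delta(W)\ge n/2$, then some cycle
of $G$ contains $W$.
\end{thm}

When all degrees are large, one can ask for several cycles and prescribe their lengths.
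The next theorem extends the triangle factor theorem of Corr\'adi and Hajnal \cite{CH}.

\begin{thm}[Aigner and Brandt \cite{AB}]\label{AB}
A graph $G$ of order $n$ with $\delta(G)\ge(2n-1)/3$ contains every graph of order $n$
and maximum degree at most $2$.
\end{thm}

El-Zahar \cite{ElZahar} conjectured the exact bound for each list of lengths.
His conjecture is known for large graphs.

\begin{thm}[Abbasi \cite{Abbasi}]\label{Abbasi}
Let $n=n_1+\dots+n_k$ be sufficiently large, where every $n_i\ge3$ and $q$ of the $n_i$
are odd. Every graph $G$ of order $n$ with $\delta(G)\ge(n+q)/2$ has disjoint cycles
of lengths $n_1,\dots,n_k$.
\end{thm}

To state the corresponding problem for partial degrees, we use the following terms.

\begin{definition}
The \emph{weight} of a subgraph of $G$ is its number of vertices in $W$.
A \emph{partition} of $|W|$ is a list $\pi=(n_1,\dots,n_k)$ of integers $n_i\ge3$ with
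sum $|W|$. A \emph{$\pi$-cover} is a set of $k$ disjoint cycles of weights $n_1,\dots,n_k$.
\end{definition}

\begin{conjecture}[Wang \cite{Wang15}]\label{Wang}
If $G$ has order $n$ and $\delta(W)\ge2n/3$, then $G$ has a $\pi$-cover for every
partition $\pi$ of $|W|$.
\end{conjecture}

Wang proved this when all $n_i=3$ \cite{Wang15} and when $k=2$ \cite{Wang16}.
Results of Y.~Wang and Yan \cite{WY} on digraphs give the conclusion when
$\delta(W)\ge(3n-3)/4$, and when $n\ge2|W|$ and $\delta(W)\ge n/2+|W|-1$.
For balanced bipartite graphs, Jiang and Yan \cite{JY} found the sharp partial degree
condition for covering the specified vertices by $k$ cycles, and conjectured a condition
under which their distribution among the cycles can be prescribed. Their paper led us to
look for the true bound in general graphs.

\begin{thm}\label{main}
There is a constant $w_0$ with the following property. Let $G$ be a graph of order $n$,
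let $W\subseteq V(G)$ with $w=|W|\ge w_0$, and let $\pi$ be a partition of $w$ with $k$
parts, $q$ of them odd. Suppose that
\begin{equation}\label{hyp}
\delta(W)>\frac n2\qquad\text{and}\qquad
\delta(W)\ge\frac{w+q+\min\{n-w,\,q-1\}}2 .
\end{equation}
If $w\ge3k+2$, then $G$ has a $\pi$-cover. If $w\le3k+1$, then $G$ has a $\pi$-cover
provided that also $\delta(W)\ge n/2+\sqrt n$.
\end{thm}

\begin{thm}\label{cor}
Let $G$ have sufficiently large order $n$, and let $W\subseteq V(G)$ with $w=|W|$. If
\[
\delta(W)\ge\max\Big\{\frac n2+\sqrt n,\ \min\Big\{\frac{5w}6,\ \frac n2+\frac w6\Big\}\Big\},
\]
then $G$ has a $\pi$-cover for every partition $\pi$ of $w$. In particular,
Conjecture~\ref{Wang} holds for all sufficiently large $n$.
\end{thm}

For $w\ge w_0$, Theorem~\ref{cor} follows from Theorem~\ref{main} because $q\le w/3$.
For $w<w_0$, any two vertices of $W$ have at least $2\sqrt n-w\ge w$ common neighbours
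outside $W$, and the cycles can be chosen greedily.

\medskip\noindent\textbf{Remark.}
(1) The second bound in \eqref{hyp} is best possible for every $n$, $w$ and $\pi$ with
$q\ge1$. For $w\ge3k+2$, Theorem~\ref{main} gives the least sufficient value of
$\delta(W)$ exactly, unless $n$ is even and the second bound is at most $n/2$. In that
case the value is $n/2$ or $n/2+1$, and the latter occurs. For $w=3k$ the term $\sqrt n$
has the right order. See Section~\ref{conc}.

(2) The case $W=V(G)$, $q\ge1$ is Theorem~\ref{Abbasi} for $q\ge1$.
Our proof does not use that theorem.

(3) If $w_0\le w\le3n/5$, the second condition follows from the first. Thus
$\delta(W)>n/2$, essentially the hypothesis of Theorem~\ref{BBS}, already gives every
partition with $w\ge3k+2$.

\medskip
Section~\ref{pre} contains notation and lemmas. Theorem~\ref{main} is proved in
Sections~\ref{nonext} and~\ref{ext}, and Section~\ref{conc} gives examples and problems.
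We use the regularity and blow-up method \cite{KSS,KS}. Three further ideas are borrowed:
unbalanced tiles from Koml\'os \cite{Komlos}, linear programming duality in the reduced
graph as in Martin and Skokan \cite{MS}, and the correction of cluster sizes by
transferrals from Keevash and Mycroft \cite{KM}.

\section{Preliminaries}\label{pre}

\subsection{Basic terminology and notation}

Put $U=V(G)\setminus W$, $m=|U|$ and $\delta=\delta(W)$. The vertices of $U$ are
\emph{connectors}. Deleting the edges inside $U$ does not change $\delta$, so we assume
that $U$ is independent. A vertex \emph{misses} the vertices not adjacent to it.
A \emph{$j$-block} in $X\subseteq W$ is a path of weight $j$ in $G[X\cup U]$ with both
ends in $X$.

Define the integers $\alpha=(w-q)/2=\sum\lfloor n_i/2\rfloor$ and
$\kappa=\delta-(w+q)/2$. By \eqref{hyp},
\begin{equation}\label{kappa}
\kappa\ge0,\qquad 2\kappa\ge\min\{m,q-1\},\qquad 2\kappa\ge m+1-q .
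\end{equation}
The \emph{excess} of $X\subseteq W$ is $\ex(X)=|X|-\alpha$. Since
$\delta-|W\setminus X|=\ex(X)+\kappa$,
\begin{equation}\label{deg}
\text{every vertex of $X$ has at least $\ex(X)+\kappa$ neighbours in $X\cup U$.}
\end{equation}

Suppose that Theorem~\ref{main} is false, and take a sequence of counterexamples with
$w\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences
without comment. In particular, $q/w\to\gamma\in[0,\frac13]$, and each size that we
consider is either $o(n)$ or $\Theta(n)$. The latter always denotes a positive quantity.

In each case of Section~\ref{ext} we choose $\rho\to0$ so slowly that $1/n$ and the
finitely many $o(1)$ factors defining the case are at most $\rho^5$, and we put
$\beta=\sqrt\rho$. \emph{Few} means $O(\rho^2n)$. A vertex is \emph{full} to a set if it
misses at most $\rho n$ of its vertices, and \emph{attached} to it if it has at least
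$\beta n$ neighbours there.

\subsection{Lemmas}

\begin{lem}\label{colour}
Let $H$ be a disjoint union of cycles of lengths $\ell_i$. Any three nonnegative integers
with sum $|H|$, each at most $a=\sum\lfloor \ell_i/2\rfloor$, are the class sizes of a
proper $3$-colouring of $H$.
\end{lem}

\begin{proof}
For one cycle, list its vertices in the order $1,3,5,\dots,2,4,\dots$ and give the colours
to consecutive stretches, largest class first. In general, the three amounts by which the
sizes fall short of $a$ have sum $\sum(3\lfloor\ell_i/2\rfloor-\ell_i)$. Distribute them
so that the $i$th cycle receives
$3\lfloor\ell_i/2\rfloor-\ell_i\in[0,\lfloor\ell_i/2\rfloor]$ in total, and colour each
cycle accordingly.
\end{proof}

The next three lemmas produce disjoint blocks.

\begin{lem}\label{pairs}
Let $X\subseteq W$, $U'\subseteq U$, $a\ge1$, $c\ge0$ and $r=|X|-2a+2\ge2$.
If every vertex of $X$ has at least $a+c$ neighbours in $X\cup U'$ and $(c+1)r>|U'|$,
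then there are $a$ disjoint $2$-blocks in $X$ with connectors from $U'$.
\end{lem}

\begin{proof}
Suppose that a largest family has at most $a-1$ blocks, and let $S$ consist of $r$
uncovered vertices of $X$. No two uncovered vertices of $X$ are adjacent or share an
unused connector of $U'$. Two disjoint edges between a block and $S$ would turn that
block into two blocks. So a block sends at most $r$ edges to $S$, or at most
$\max\{r,3\}\le r+1$ if it has a connector. Hence $(a+c)r\le(a-1)r+|U'|$, a contradiction.
\end{proof}

\begin{lem}\label{triples}
Let $X\subseteq W$ with $|X|=\Theta(n)$, and let $q,b,m=o(n)$. If every vertex of $X$ has
at least $q+b+\kappa$ neighbours in $X\cup U$, then $X$ has $q$ $2$-blocks and
$b$ $3$-blocks, all disjoint.
\end{lem}

\begin{proof}
Take a largest family of disjoint three-vertex paths in $G[X]$, say $p$ of them.
We use them as $3$-blocks, and shorten any surplus ones to $2$-blocks, so we may assume
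$p<q+b$. The uncovered part $X'$ of $X$ induces a graph of maximum degree at most $1$,
and each path has at most one vertex with four or more neighbours in $X'$.

We build the missing blocks greedily in $X'$, the $3$-blocks first. At a given stage let
$S$ be the unused part of $X'$ and $u$ the number of used connectors. Call an unused
connector \emph{live} if it has at least three neighbours in $S$. On average, a vertex
of $S$ has at least
\[
f=q+b+\kappa-p-u-o(1)
\]
neighbours that are live or lie in $S$. A vertex with one such neighbour gives a new
$2$-block, and a vertex with two gives a new $3$-block.

If $p\ge b$, only $2$-blocks are missing and $u\le q+b-p-1$, so $f>0$. Let $p<b$, and
suppose that the next block is a $j$-block. Then $u\le m$ and $u\le q+2(b-p)-(j-1)$.
Averaging these bounds and using \eqref{kappa} gives $f\ge j/2-o(1)>j-2$, as required.
\end{proof}

\begin{lem}\label{light}
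Let $X\subseteq W$ and $U'\subseteq U$ with $|X|-|U'|=\Theta(n)$, and let $1\le s=o(n)$.
Suppose that every vertex of $X\cup U'$ has at most $2\beta n$ neighbours in $X$, and
every vertex of $X$ has at least $s/2$ neighbours in $X\cup U'$. If few vertices are
marked, then there are $s$ disjoint $2$-blocks in $X$ with connectors from $U'$, each
with an unmarked end.
\end{lem}

\begin{proof}
Suppose that a maximal family has fewer than $s$ blocks, and let $S$ be the set of
uncovered unmarked vertices of $X$. All neighbours of $S$ in $X$ are covered, and an
unused connector of $U'$ has at most one neighbour in $S$. Thus
$\lceil s/2\rceil|S|\le6s\beta n+|U'|$, which contradicts $|S|-|U'|=\Theta(n)$.
\end{proof}

The term $\sqrt n$ is used only in the following lemma.

\begin{lem}\label{mixed}
Let $\delta\ge n/2+\sqrt n$, and let $S\subseteq W$ with $|W\setminus S|\ge4$.
There are at most two disjoint cycles of weight $3$ whose deletion leaves a multiple of
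three vertices in $S$.
\end{lem}

\begin{proof}
Assume $3\nmid|S|$. Call $S$ and $W\setminus S$ the sides, and call a cycle of weight $3$
\emph{mixed} if it meets both. We find a mixed cycle using only that any two vertices of
$W$ have at least $s=\frac32\sqrt n$ common neighbours. Suppose that there is none.

Adjacent vertices on opposite sides have no common neighbour in $W$, so each is adjacent
to at least $s$ connectors. The neighbours of a vertex on the opposite side share no
connector, so there are at most $n/s$ of them. Hence any two vertices on opposite sides
have at least $s-2n/s\ge3$ common connectors. Two vertices on the same side have a common
neighbour that is not on the opposite side, so that side contains a $2$-block. This block
and any vertex of the other side lie on a mixed cycle, a contradiction.

If the mixed cycle does not suffice, delete it and find a second one in the same way.
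Each has one or two vertices in $S$, so the second cycle alone or the two together suffice.
\end{proof}

Finally, we give two embedding tools. In the first, adjacency and the words ``misses'' and
``full'' refer to a host graph $F$ with at most $n$ vertices.

\begin{lem}\label{fill}
Let $H$ be a graph of maximum degree at most $2$ with $V(H)\subseteq V(F)$, and let
$X_1,\dots,X_r$, $r\le3$, be disjoint independent sets of $H$ of size $\Theta(n)$.
Call the other vertices of $H$ \emph{fixed}, and assume that the edges of $H$ between
fixed vertices lie in $F$. Let $Y_i$ be the union of the fixed vertices and the classes
$X_j$ that have an $H$-neighbour in $X_i$. Suppose that, for each $i$,
\begin{itemize}
\item every vertex of $X_i$ misses $o(n)$ vertices of $Y_i$;
\item every vertex of $Y_i$ is full to $X_i$, apart from few fixed vertices, which have at
least $\beta n/2$ neighbours in $X_i$ and no two of which have a common $H$-neighbour in $X_i$.
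\end{itemize}
Then $H$ can be embedded in $F$ by permuting each $X_i$ within itself.
\end{lem}

\begin{proof}
Treat the classes in turn. A vertex of $X_i$ \emph{fits} a position of $X_i$ if it is
adjacent to the already placed $H$-neighbours of that position. The few positions next to
an exceptional vertex have at least $\beta n/3$ fitting vertices, and we fill them
greedily. The remaining bipartite graph of fitting pairs is balanced, and each of its
vertices is adjacent to more than half of the other side. So it has a perfect matching.
\end{proof}

\begin{lem}[Blow-up Lemma \cite{KSS}; for this form see also \cite{ABHKP}]\label{blow}
For all $c>0$ there is $\varepsilon>0$ such that the following holds. Let $V_1,\dots,V_r$,
$r\le3$, be large disjoint sets with $|V_i|\ge c|V_j|$ for all $i,j$, some pairs of which
are $(\varepsilon,c)$-super-regular. Let $H$ have maximum degree at most $2$ and vertex
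classes of sizes at most $|V_1|,\dots,|V_r|$, with edges only along these pairs. Then $H$
embeds with its $i$th class in $V_i$. Moreover, up to $\varepsilon|V_i|$ vertices of the
$i$th class may each be restricted to a given subset of $V_i$ of size at least $c|V_i|$.
\end{lem}

\section{Proof of Theorem \ref{main}: the non-extremal case}\label{nonext}

Throughout this section $w=\Theta(n)$. A set is \emph{sparse} if it spans $o(n^2)$ edges.
We obtain a contradiction assuming that no subsequence has any of the following structures.
\begin{itemize}
\item[(A)] $m=o(n)$, and $W$ has a sparse subset of size $\alpha+o(n)$.
\item[(B)] $m=\Theta(n)$, and $W$ has a sparse subset of size $n/2+o(n)$.
\item[(C)] $m,q=\Theta(n)$, and there are a partition $W=A_0\cup B_0\cup C_0$ and a set
$Z_0\subseteq U$ for which the following hold up to $o(n)$: $|A_0|=|B_0|$,
$|C_0|+|Z_0|=q$, $|Z_0|=\min\{m,q\}$ and $\delta=|A_0|+q$. Moreover, $A_0$ and $B_0$ are
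sparse and send $o(n^2)$ edges to $U\setminus Z_0$.
\item[(D)] $\gamma=\frac13$, $m=\Theta(n)$, and there are $o(n^2)$ edges between $W$ and $U$.
\item[(E)] $V(G)$ splits into two sets of size $n/2+o(n)$ with $o(n^2)$ edges between them.
\end{itemize}
A sparse subset of $W$ of size at least $n/2-o(n)$ forces $\delta=n/2+o(n)$. It therefore
gives (B) or, with $m,q=o(n)$, (A).

\subsection{Showing that the reduced graph has four properties}

The degree form of the Regularity Lemma \cite{KS}, with parameters $\varepsilon\le d$,
gives $t$ clusters of equal size $L$, each inside $W$ or inside $U$, where
$1/\varepsilon\le t\le t_0(\varepsilon)$. They cover all but $\varepsilon n$ vertices.
It also gives a reduced graph $R$ on the clusters, whose edges correspond to
$\varepsilon$-regular subgraphs of density at least $d$. These subgraphs contain all but
$(d+2\varepsilon)n$ of the edges at any vertex of a cluster.

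A vertex of $W$ is \emph{adjacent} to a cluster if it has at least $dL$ neighbours there.
The weight of a closed walk is its number of visits to $W$-clusters and to vertices of $W$.

Given a small $\eta>0$, put $\gamma'=\gamma+\eta$ if $0<\gamma<\frac13$, and
$\gamma'=\gamma$ otherwise. A \emph{tile} is one of the following functions on $V(R)$,
zero where not specified:
\begin{itemize}
\item[(T1)] $1$ on a $W$-cluster and $1$ on an adjacent $U$-cluster;
\item[(T2)] if $\gamma=0$: $\frac12$ on each of two adjacent $W$-clusters;
\item[(T3)] if $\gamma>0$: $\frac{1-\gamma'}2,\frac{1-\gamma'}2,\gamma'$ on a triangle of
$W$-clusters;
\item[(T4)] if $\gamma>0$: $\frac{1-\gamma'}2,\frac{1+\gamma'}2,\gamma'$ on a path $xaz$,
where $x,a$ are $W$-clusters and $z$ is a $U$-cluster.
\end{itemize}
Every tile has sum $1$ on the $W$-clusters.

A $W$-cluster adjacent to a $U$-cluster is \emph{looped}. If $\gamma<\frac13$, a
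\emph{port} is a cluster that lies on a closed walk of weight $2$ and, when $\gamma>0$,
also on one of weight $3$. If $\gamma=\frac13$, a port is a non-isolated $U$-cluster, a
looped cluster, or a set of two adjacent $W$-clusters. A port \emph{accepts} a vertex of
$W$, or a $W$-cluster, that is adjacent to all its clusters. Here, and in the proof of
(R3) below, a looped cluster counts as adjacent to itself. Let $\Gamma$ be the graph on
the $W$-clusters in which two are joined if some port accepts both.

\begin{clm}\label{props}
There is $\eta>0$ such that the following hold whenever $\varepsilon\le d\le\eta$ and $n$
is large.
\begin{itemize}
\item[\rm(R1)] Given numbers $b_a\in[1-\eta,1+\eta]$, some nonnegative combination of tiles
equals $b_a$ on each $W$-cluster $a$ and is at most $1-\eta$ on each $U$-cluster.
\item[\rm(R2)] If $O$ is a set of at most $\eta t$ clusters, every vertex of $W$ is accepted
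by a port of $R-O$.
\item[\rm(R3)] $\Gamma$ is connected.
\item[\rm(R4)] $R$ has a closed walk of weight $3$.
\end{itemize}
\end{clm}

\begin{proof}
Otherwise one of these properties fails, and the earlier ones hold, along a subsequence
with $\eta,d,\varepsilon\to0$. We count every cluster with multiplicity $L$ in sizes,
degrees and sums. Thus every $W$-cluster and every vertex of $W$ is adjacent to a set of
clusters of size at least $\delta-o(n)$. Subscripts $W$ and $U$ restrict a neighbourhood
to that type of cluster.

\emph{Suppose that} (R1) \emph{fails.} By Farkas' lemma there is a function $y_0$,
nonnegative on the $U$-clusters, that has nonnegative inner product with every tile and
satisfies $\sum_W b_ay_0(a)+(1-\eta)\sum_Uy_0(z)<0$. Scale it to have minimum $-1$, and
add $1$ on every $W$-cluster. The resulting function $y\ge0$ vanishes on some $W$-cluster,
and
\begin{equation}\label{dual}
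\textstyle\sum y\le w+o(n),\qquad \sum_a y(a)\tau(a)\ge1\ \text{ for every tile }\tau,
\end{equation}
where the second sum is taken without multiplicity.

For adjacent $W$-clusters $a,x$ let $K=(N_W(a)\cap N_W(x))\cup N_U(a)\cup N_U(x)$.
If the $U$-part of $K$ has size $u<q$, then $u\le\min\{m,q\}$ and the $W$-part has size at
least $2\delta-2u-w-o(n)$. By \eqref{hyp} we therefore always have
\begin{equation}\label{K}
|K|\ge q-o(n).
\end{equation}

First assume that $y(a)+y(x)=o(1)$ for some adjacent $W$-clusters. Then $\gamma>0$ by
(T2), and $y\ge1/\gamma-o(1)$ on $K$ by (T3) and (T4). By \eqref{dual} and \eqref{K},
$|K|=q+o(n)$, and $y=o(1)$ outside $K$ once we discard clusters of total size $o(n)$.
So no tile avoids $K$. Let $C_0$ and $Z_0$ be the $W$-part and the $U$-part of $K$.
The other $W$-clusters have no $U$-neighbour outside $Z_0$, and they induce a
triangle-free graph whose minimum degree is, up to $o(n)$, at least
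\[
\delta-q\ \ge\ \tfrac12(w-q+\min\{m,q\})\ \ge\ \tfrac12(w-q+|Z_0|)\ =\ \tfrac12(w-|C_0|).
\]
The neighbourhoods of the ends of an edge in this graph are disjoint independent sets.
Hence equality holds throughout up to $o(n)$, and we have (C) or, if $m=o(n)$, (A).

So there is a constant $c>0$ such that $y(a)+y(x)\ge c$ for all adjacent $W$-clusters.
Choose a $W$-cluster $a$ with $y(a)=0$, and a $W$-neighbour $x$ with $\theta=y(x)$ least.
Define
\[
\varphi_0=2\cdot\mathbf 1_{N_W(a)}+\mathbf 1_{N_U(a)},\qquad
\varphi_1=\frac2{1+\gamma'}\mathbf 1_{N(a)},\qquad
\varphi_2=\frac1{\gamma'}\mathbf 1_K ,
\]
the last only if $\gamma>0$ and $x$ exists. Each has sum at least $w-o(n)$, by
$2\delta\ge n$, by $2\delta\ge w+q$, and by \eqref{K}, respectively. If $\theta\ge2$ or
$x$ does not exist, then $y\ge\varphi_0$ by (T1). Otherwise $\gamma>0$, and
\begin{align*}
y&\ge\theta&&\text{on }N_W(a),\\
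\gamma'y&\ge1-(1-\gamma')\theta/2&&\text{on }N_U(a)\cup(N_W(a)\cap N_W(x)),\\
\gamma'y&\ge1-(1+\gamma')\theta/2&&\text{on }N_U(x).
\end{align*}
These bounds are affine in $\theta$, and they give $\varphi_0,\varphi_1,\varphi_2$ at
$\theta=2,\frac2{1+\gamma'},0$. So in all cases $y$ dominates a convex combination of
$\varphi_0,\varphi_1,\varphi_2$ in which $\varphi_2$ has coefficient bounded away from $1$.

By \eqref{dual}, it follows that $y=o(1)$ on almost all $W$-clusters outside $N(a)$, so
these clusters form a sparse set $I$. It also follows that $\varphi_0$ or $\varphi_1$ has
sum $w+o(n)$. In the first case $|N(a)|=n/2+o(n)$ and $|N_U(a)|=m+o(n)$, so
$|I|=n/2+o(n)$. In the second case $2|N(a)|=w+q+o(n)$ with $\gamma>0$, so $m=o(n)$ and
$|I|=\alpha+o(n)$. Thus (A) or (B) holds.

\emph{Suppose that} (R2) \emph{fails} for $v$ and $O$. Let $N$ be the set of clusters
outside $O$ adjacent to $v$. Its $U$-clusters are isolated in $R-O$. If $|N_W|=o(n)$,
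they form a set of size at least $\delta-o(n)$ that meets $o(n^2)$ edges, and (E) follows.

This settles the case $\gamma<\frac13$, because then almost every $W$-cluster is a port
of $R-O$. Indeed, this is clear if $\gamma=0$. If $\gamma>0$, take the combination in (R1)
with all $b_a=1$. Every nonzero value of a tile is at least $\gamma'$, so all but
$\eta t/\gamma'$ of the $W$-clusters lie in a tile avoiding $O$, and these are ports.

If $\gamma=\frac13$ and $x\in N_W$, then in $R-O$ the cluster $x$ has no $U$-neighbour and
no neighbour in $N_W$. Hence $2\delta\le(w-|N_W|)+|N|+o(n)=w+|N_U|+o(n)$. So
$|N_U|=m+o(n)$ and $m\ge q-o(n)$, which is (D).

\emph{Suppose that} (R3) \emph{fails.} We first show that clusters in different components
of $\Gamma$ have no common neighbour. If $\gamma<\frac13$, this holds because every
non-isolated cluster is a port, by (R1).

Let $\gamma=\frac13$. The common neighbourhood $S$ of two unlooped $W$-clusters has size
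at least $2\delta-w-o(n)$. If no port accepts both, then $S$ is independent and contains no
looped cluster, so $\delta\le w-|S|+o(n)$. Then $\delta=2w/3+o(n)$, $m=o(n)$ and
$|S|=w/3+o(n)$, which is (A). So all unlooped $W$-clusters lie in one component. A looped
cluster lies in the component of each of its $W$-neighbours. Hence adjacent $W$-clusters
always lie in one component, and so do two neighbours of a $U$-cluster. This proves the
assertion.

Let $W_1$ be a component of $\Gamma$ and $W_2$ the set of the other $W$-clusters. Their
neighbourhoods $N_1,N_2$ are disjoint. If some $a\in W_1$ is adjacent to some $a'\in W_2$,
then $a'$ is not looped and $N(a')\subseteq W_1\cap N_2$. So $N(a')$ is independent, giving
(A) or (B). Otherwise $W_1\cup N_1$ and $W_2\cup N_2$ are disjoint, and every edge lies
inside one of them, giving (E).

Finally, if (R4) fails, then $R$ has no looped cluster and no triangle. The neighbourhood
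of a $W$-cluster then gives (A) or (B).
\end{proof}

\subsection{Showing that $G$ has a $\pi$-cover}

Fix constants $\varepsilon\ll\varepsilon'\ll\lambda\ll d\ll\eta$, with $d$ also small in
terms of $\gamma$ and $\lim w/n$. We may assume that $R$ is the same for all $n$.
Constants in the terms $O(\cdot)$ may now depend on $R$.

\medskip\noindent\textbf{Step 1. Splitting the clusters.}
Let $\sum c_\tau\tau$, with all $c_\tau>0$, be given by (R1) with all $b_a=1$. Call its
tiles \emph{main}. Split each cluster $a$ at random into parts of sizes
$\lfloor c_\tau\tau(a)L\rfloor$, keeping a \emph{spare} part of size at least $\eta L$ in
each $U$-cluster. With high probability, any two parts of adjacent clusters form an
$\varepsilon'$-regular pair of density at least $d/2$, and a vertex adjacent to a cluster
is adjacent to at least a $d/2$ fraction of each of its parts. This is a standard
consequence of Chernoff's bound and the codegree criterion for regularity \cite{ADLRY}.

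Delete a $2\varepsilon'$ fraction of each non-spare part so that the pairs in each main tile
become $(2\varepsilon',d/3)$-super-regular. Let $L_a$ be the number of vertices left in the
parts of a $W$-cluster $a$, and let $V_0$ be the set of vertices of $W$ in no part.
Then $|V_0|\le3\varepsilon'n$.

\medskip\noindent\textbf{Step 2. Closed walks.}
We construct closed walks of weights $n_1,\dots,n_k$ on $V(R)\cup V_0$ that together visit
each vertex of $V_0$ once and each $W$-cluster $a$ exactly $L_a$ times.

By (R3), all $W$-clusters lie in one component of $R$. So two closed walks can be joined at
an extra weight of exactly $2t$: go along a path from one to the other and back, and pad by
repeating an edge. If $\gamma=0$, write each odd $n_i>2t+5$ as the sum of $3$, $2t$ and an
even number. Then, for any $\gamma$, while some term exceeds $3n^{1/3}$, split off from it
an even term close to $n^{1/3}$ and a further $2t$. The terms not reserved for joining are
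called \emph{pieces}. It suffices to realize the pieces by closed walks and then join them.

There are $q$ odd pieces. Put $\sigma=n^{3/4}+q$ if $\gamma=0$, and $\sigma=n^{3/4}$
otherwise. Then $\sigma=o(n)$, and joining costs $O(\sigma)$. If $\gamma=0$, realize the
odd pieces now, using (R4). Their total weight is $O(\sigma)$.

Call an unrealized piece \emph{useful} if it has weight $3$ and $\gamma=\frac13$, or weight
at least $4$ and $\gamma<\frac13$. The useful pieces have total weight $\Theta(n)$. At any
port, a useful piece of weight $\ell$ can be realized so as to contain up to
$\max\{1,\lfloor\ell/4\rfloor\}$ \emph{guests}, each an arbitrary vertex or cluster accepted
by the port, with no visit adjacent to two guests. For $\gamma=\frac13$ use the closed walk
$gxx'$, $gxzx$ or $gzazaz$, where $g$ is the guest and $z$ is a $U$-cluster. For
$\gamma<\frac13$ and a port $x$, alternate excursions $xgx$ with closed walks at $x$.
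A looped cluster is joined to itself through a $U$-neighbour.

We cover $V_0$ as follows. Let $O$ be the set of clusters visited more than
$\sqrt{\varepsilon'}L$ times so far. Use (R2) to choose a port of $R-O$ that accepts as
many uncovered vertices of $V_0$ as possible, and realize a useful piece in $R-O$ with as
many of them as possible as guests. While at least $3tn^{1/3}$ vertices remain, each piece
takes its full number of guests. So the total weight used is at most $7|V_0|+o(n)$.
A closed walk has length at most twice its weight, so $|O|\le\eta t$ throughout.

Next, for every edge $aa'$ of $\Gamma$, choose a port accepting both ends. Realize useful
pieces there with $\lceil\sqrt{\sigma n}\rceil$ guests equal to $a$ and as many equal to
$a'$, using total weight $o(n)$. These guests can later be switched between $a$ and $a'$.

Each $W$-cluster $a$ still needs $(1\pm2\sqrt{\varepsilon'})L$ visits. Write this number as
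$(1-\lambda)L+\lambda Lb_a$, so that $|b_a-1|\le\eta$. The first term is provided by the
main tiles with coefficients $(1-\lambda)Lc_\tau$. By (R1), the second is provided by a
combination of tiles that we call \emph{extra}. The sum of all coefficients equals the
weight of the remaining pieces up to $O(\sigma)$. The number of remaining odd pieces is at
most $\gamma'$ times that weight.

Assign these pieces independently at random to the main and extra tiles, with probabilities
proportional to the coefficients. By Hoeffding's inequality, we can arrange that a tile
$\tau$ with coefficient $M$ receives weight $M+O(\sigma)$ and at most $\gamma'M+O(\sigma)$
odd pieces. Its pieces can then be realized in $\tau$ with $M\tau(a)+O(\sigma)$ visits to
each cluster $a$. This is clear for (T1) and (T2), and follows from Lemma~\ref{colour} for
(T3). For (T4), a piece of weight $\ell$ can be made of $j$ excursions $aza$ and
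$(\ell-j)/2$ excursions $axa$, for any $j\equiv\ell\pmod2$ with $0\le j\le\ell$. We choose
the numbers $j$ with sum $\gamma'M+O(\sigma)$.

Join the pieces at visits that are not guests. Now each $W$-cluster $a$ has $L_a+O(\sigma)$
visits, and the total is exactly $\sum L_a$. Switching $O(\sigma)$ guests along a spanning
tree of $\Gamma$ makes every count exact.

\medskip\noindent\textbf{Step 3. Embedding.}
Call a visit \emph{main} if it belongs to a piece assigned to a main tile, and allocate it
to the corresponding part. The main visits fit, and they leave room for at most a $2\lambda$
fraction of each non-spare part. Allocate the other visits to $W$-clusters so as to fill the
parts exactly. Allocate the other visits to $U$-clusters, at most $2\lambda L$ for each
cluster, to the spare parts.

The vertices of $V_0$ are already placed, and each visit is adjacent to at most one of them.
Embed the other non-main visits one at a time. They use at most a $2\lambda/\eta\ll d^2$
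fraction of any part. So, by regularity, we can keep for every unembedded neighbour a set of
candidates containing at least a $(d/5)^2$ fraction of its part. Only $O(\sigma)$ main
visits are restricted in this way. The unused vertices of each main tile still form
$(3\varepsilon',d/4)$-super-regular pairs, and Lemma~\ref{blow} embeds the main visits.
This gives a $\pi$-cover, a contradiction.

\section{Proof of Theorem \ref{main}: the extremal cases}\label{ext}

It remains to find a $\pi$-cover when $w=\Theta(n)$ and one of (A)--(E) holds, and when
$w=o(n)$.

In (A) and (B), let $I_0$ be the sparse set, so that $\delta\ge n-|I_0|-o(n)$. Let $I$ be
the set of vertices of $W$ not attached to $I_0$, and let $J=W\setminus I$. Counting edges
shows that $I$ and $I_0$ differ in few vertices, and that all but few vertices outside $I$
are full to $I$. Every vertex of $I$ misses at most $2\beta n$ vertices outside $I$.

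\subsection{Structure (A)}

Call a vertex of $J$ \emph{weak} if it is not full to $I$. A weak vertex exceeds the bound
\eqref{deg} for $J$ by $\rho n$. So we may delete all edges from weak vertices to
connectors and to other weak vertices, keeping \eqref{deg} for $I$ and $J$. Now every
$2$-block in $J$ has at most one weak end. Put $x=\ex(I)$. Then $\ex(J)=q-x$ and $|x|$ is few.

\medskip\noindent\textbf{Case 1.} $\gamma<\frac13$, so that $\alpha-q=\Theta(n)$.
We first choose disjoint blocks.

If $0\le x\le q$, take $x$ $2$-blocks in $I$ and $q-x$ in $J$, by Lemma~\ref{pairs}.
To keep their connectors distinct, we give each side half of $U$ if $m<q$, and otherwise
treat the side with the smaller excess first. A vertex then loses at most $\lceil m/2\rceil$
or $\lfloor q/2\rfloor$ neighbours, respectively, and this is at most $\kappa$ by
\eqref{kappa}.

If $x>q$, then $\gamma=0$. Take $q$ $2$-blocks and $x-q$ $3$-blocks in $I$, by
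Lemma~\ref{triples}.

If $x<0$, take $q$ $2$-blocks and $|x|$ $3$-blocks in $J$, the latter with no weak end.
For $\gamma=0$ use Lemma~\ref{triples}. A $3$-block containing a weak vertex is replaced
by that vertex and two unused non-weak neighbours in $J$, of which it has at least
$\rho n/2$. For $\gamma>0$, Lemma~\ref{pairs} gives $q+|x|$ $2$-blocks, and every vertex of
$J$ has $\Theta(n)$ neighbours in $J$. So an unused non-weak vertex has two unused non-weak
neighbours, or a neighbour in a $2$-block without weak ends. Each $3$-block therefore costs
at most one $2$-block.

One adjustment is needed if the cycles of weights other than $3$ and $5$ have total weight
$o(n)$. Then $\gamma>0$, and there are $\Theta(n)$ cycles of weight $5$. If $x<0$, we extend
each $3$-block by a non-weak neighbour of an end, at the cost of at most one more
$2$-block. We keep these $|x|$ $4$-blocks and $q-|x|$ $2$-blocks.

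Give one $2$-block or $4$-block to each cycle of odd weight, the $4$-blocks going to cycles
of weight $5$. Distribute the $3$-blocks among the cycles of weights $\ell\notin\{3,5\}$,
at most $\max\{1,\ell/9\}$ to each. Contract every block to a vertex. Then $I$ and $J$ have
equal size, every cycle has even length (possibly $2$), and at most half of its vertices are
blocks. So we can let the cycles alternate between $I$ and $J$.

There are $\Theta(n)$ vertices of $J$ outside the blocks. We place them so that every block
in $I$ is flanked by non-weak neighbours of its ends, and no position of $I$ lies between
two weak vertices. Lemma~\ref{fill}, applied to the vertices of $I$ outside the blocks,
gives a $\pi$-cover.

\medskip\noindent\textbf{Case 2.} $\gamma=\frac13$.
Now $\kappa\ge\lceil m/2\rceil$, and the cycles of weight at least $4$ contain few vertices.

\medskip\noindent\textbf{Case 2.1.} $J$ has a sparse subset of size $\alpha+o(n)$.

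Define $I'$ from this subset as $I$ was defined from $I_0$. The three classes $I$, $I'$ and
$J\setminus I'$ partition $W$, and each has size $w/3+o(n)$. Every vertex has at least
$2\beta n/3$ neighbours in each of the other two classes. Now call a vertex weak if it is
not full to both of them. There are few such vertices, and as before we may assume that a
$2$-block within a class has at most one weak end.

The three excesses have sum $q-\alpha\le0$, so at most two are positive. Give each class of
positive excess half of $U$, and use Lemma~\ref{pairs} to find as many $2$-blocks in it as
its excess. Complete these blocks one at a time to cycles of weight $3$, using a common
neighbour of the ends in a second class. Deleting such a cycle lowers $\alpha$ by $1$,
lowers the excess of the first class by $1$, and raises that of the third class by $1$.
We can always choose the third class to have negative excess.

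At the end no excess is positive. Lemma~\ref{colour} colours the remaining cycles with the
correct class sizes. Fix the weak vertices on distinct triangles and apply Lemma~\ref{fill}.

\medskip\noindent\textbf{Case 2.2.} Every subset of $J$ of size at least $\alpha-o(n)$
spans an edge.

The graph $G[J]$ has minimum degree at least $\alpha-o(n)$, so it contains triangles
avoiding any $o(n)$ vertices. If $x<0$, remove $|x|$ of them. If $x>0$, take $x$ $2$-blocks
in $I$ by Lemma~\ref{pairs}, close each through a vertex of $J$, and remove these cycles.
Embed and remove the cycles of weight at least $4$ greedily, alternating between $I$ and $J$
except for one edge inside $J$ in each odd cycle. The remaining sets $I^*,J^*$ satisfy
$|J^*|=2|I^*|$. By Lemma~\ref{fill}, it suffices to cover $J^*$ by disjoint $2$-blocks.

If nothing was removed, then $x=0$ and $|J|=2q$, and Lemma~\ref{pairs} applies with $r=2$,
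since $2(\kappa+1)>m$.

Otherwise, suppose that a maximum matching of $G[J^*]$ misses two vertices. Let $S_1,S_2$
be the sets of matching partners of their respective neighbours. Each has size at least
$\alpha-o(n)$, and no edge joins $S_1$ to $S_2$, as there is no augmenting path. A vertex of
$S_1\cap S_2$ would miss $S_1\cup S_2$, making $S_1\cap S_2$ an independent set of size
$\alpha-o(n)$. So $S_1$ and $S_2$ are disjoint, and each vertex of $S_i$ misses $o(n)$
vertices of $S_i$. Extend them to a partition $J=J_1\cup J_2$ in which every vertex of $J_i$
has at least $w/7$ neighbours in $S_i$.

If $|J^*\cap J_1|$ and $|J^*\cap J_2|$ are even, both sets have perfect matchings: match the
vertices outside $S_i$ greedily and apply Dirac's theorem. If both are odd, we change one
removed cycle so as to reverse both parities. If it has a vertex of $J$ between two vertices
of $I$, replace that vertex by an unused common neighbour in the other part. Otherwise it is
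a triangle in $J$, and we replace it by an unused triangle inside the part that it meets in
an even number of vertices.

\subsection{Structures (B), (C) and (D)}

\noindent\textbf{Structure (B).}
Let $Z$ be the set of connectors attached to $I_0$. It contains all but few connectors.
Put $D=2|I|-w=m+o(n)$. Since $\delta=n/2+o(n)$, \eqref{hyp} gives $q\le m/2+o(n)$. Thus
$q\le D\le w$ and $D\equiv q\pmod2$.

If $s=D-|Z|>0$, then $s$ is few, and every vertex of $I$ has at least
$n/2-|J|-|Z|\ge s/2$ neighbours in $I\cup(U\setminus Z)$. In this case take $s$ $2$-blocks in
$I$ avoiding $Z$, by Lemma~\ref{light}.

Choose $j_i\equiv n_i\pmod2$ with $0\le j_i\le n_i$ and $\sum j_i=D$. The $i$th cycle will
contain $(n_i+j_i)/2$ vertices of $I$. Of the gaps between them, $j_i$ are reserved for
$Z$ and the others for $J$. Each chosen block takes the place of one $Z$-gap and its two
ends.

Call a vertex of $J\cup Z$ weak if it is not full to $I$. If $|J|=o(n)$, call all of $J$
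weak, and choose the $j_i$ and the order of the gaps so that the $J$-gaps are far apart.
Place the few blocks and weak vertices far apart from each other. A gap next to a block then
belongs to a set of size $\Theta(n)$, and we fill it with a non-weak vertex adjacent to the
relevant ends. Fill the other gaps arbitrarily and apply Lemma~\ref{fill} to the rest of $I$.

\medskip\noindent\textbf{Structure (C).}
Either $m-|Z_0|=o(n)$, or $|C_0|=o(n)$ and $m\le2q+o(n)$, the last bound because
$2\delta\ge n$. In both cases $|A_0|-(m-|Z_0|)\ge w/6-o(n)$. Hence every vertex of $W$ has
at least $w/6-o(n)$ neighbours in $A_0\cup B_0$.

Let $A$ and $B$ consist of the vertices of $W$ not attached to $A_0$ and to $B_0$,
respectively. These sets are disjoint. Let $C$ be the rest of $W$, and let $Z$ be the set of
connectors attached to $A_0$ or $B_0$. The four sets differ from $A_0,B_0,C_0,Z_0$ in few
vertices. Apart from few \emph{weak} vertices, the vertices of $A$ are full to
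$B\cup C\cup Z$, those of $B$ to $A\cup C\cup Z$, and those of $C\cup Z$ to $A\cup B$.

Both $\ex(A)$ and $\ex(B)$ equal $|Z|/2+o(n)=\Theta(n)$, and their sum is $q-|C|$.
Suppose that $s=q-|C|-|Z|>0$. Then $|Z|\le\min\{m,q-1\}\le2\kappa$, so
\[
(\ex(A)+\kappa-|Z|)+(\ex(B)+\kappa-|Z|)\ge s .
\]
By \eqref{deg} and Lemma~\ref{light}, one of $A,B$ has $s$ disjoint $2$-blocks avoiding
$Z$, each with at most one weak end.

Let all cycles alternate between $A$ and $B$, except at one place in each cycle of odd
weight. There we put a vertex of $C$ between $A$ and $B$, or one of the chosen blocks, or a
vertex of $Z$ between two vertices of $A$ or two vertices of $B$. We use all of $C$ and all
the blocks. A weak vertex of $Z$ is used on a side to which it is attached. The other
vertices of $Z$ can be used on either side. So we can arrange that exactly $\ex(A)$ cycles
have one more vertex in $A$ than in $B$, and exactly $\ex(B)$ have the reverse. The cycles
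then have $|A|$ positions for $A$ and $|B|$ positions for $B$.

Fix each remaining weak vertex of $A$ between two positions of $B$, and each of $B$ between
two positions of $A$, in distinct cycles that use a non-weak vertex of $Z$.
Lemma~\ref{fill}, applied to the rest of $A$ and $B$, gives a $\pi$-cover.

\medskip\noindent\textbf{Structure (D).}
Call a vertex of $W$ \emph{typical} if it has at most $\rho n$ neighbours in $U$. All but
few vertices of $W$ are typical, so $m\le w+o(n)$. If $m=w+o(n)$, then (E) holds, and this
is treated below. So assume $w-m=\Theta(n)$. Then every vertex of $W$ has $\Theta(n)$
typical neighbours. By \eqref{hyp}, a typical vertex has at least $2w/3+\Theta(n)$ of them.

Let $S$ be the set of the few vertices of $W$ that miss at most $\beta n$ connectors. We
first remove at most two cycles to make $|S|$ divisible by $3$. If $w\le3k+1$, use
Lemma~\ref{mixed}. Otherwise $\pi$ has a part of size at least $5$ or two parts equal to
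$4$. A cycle of weight at least $4$ can be built greedily from one vertex of $S$ and typical
vertices. A cycle of weight at least $5$ can be built from a $2$-block in $S$ and typical
vertices. This suffices.

Cover the rest of $S$ by cycles of weight $3$, using connectors. Let $v\notin S$ be
atypical. It has at least $2\delta-n+(\beta-\rho)n$ common neighbours in $W$ with any
typical neighbour, so we can cover all such $v$ by disjoint triangles. Embed the remaining
cycles of weight at least $4$ greedily. Only few vertices have been used, and
Theorem~\ref{AB} splits the rest of $W$ into triangles.

\subsection{Structure (E) and the case $w=o(n)$}

\begin{clm}\label{sides}
There are a partition $W=W_1\cup W_2$, sets $T_i\subseteq W_i$ and graphs $\Lambda_i$ on
$W_i$ with the following properties.
\begin{itemize}
\item[\rm(1)] In any subgraph of $\Lambda_1\cup\Lambda_2$ of maximum degree at most $2$, the
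edges not in $G$ can be replaced by $2$-blocks with distinct connectors, avoiding any $O(1)$
given connectors.
\item[\rm(2)] $\Lambda_i[T_i]$ contains a clique $Q_i$, where $|Q_1|\to\infty$, and either
$|Q_2|\to\infty$ or $Q_2=W_2$. Unless $Q_i=W_i$, any vertex of $W_i$ and any vertex of $T_i$
have unboundedly many common $\Lambda_i$-neighbours in $T_i$.
\item[\rm(3)] After any $O(1)$ vertices are deleted, $\Lambda_i$ can be partitioned into
cycles and $O(1)$ paths of any prescribed orders with the correct sum. The ends of the paths
may be prescribed in $T_i$, provided that those of a path of order $2$ are adjacent.
\end{itemize}
\end{clm}

\begin{proof}
First let $w=o(n)$. Join two vertices of $W$ in $\Lambda$ if they have at least $2w$ common
connectors, and let $F$ be the complement of $\Lambda$. The ends of an edge of $F$ have
complementary neighbourhoods in $G$, up to $o(n)$ vertices. So $F$ has no closed walk of
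length $3$ or $5$. If $F$ has maximum degree below $0.3w$, then Theorem~\ref{AB} applied to
$\Lambda$ gives a $\pi$-cover, which is impossible.

So some $F$-neighbourhood $T_1$ has size at least $0.3w$. Put $W_2=T_2=N_F(T_1)$,
$W_1=W\setminus W_2$ and $\Lambda_i=\Lambda[W_i]$. Then $\Lambda_2$ is complete,
$\Lambda_1$ has independence number at most $2$, and every vertex of $T_1\subseteq W_1$ is
adjacent to all other vertices of $\Lambda_1$.

Only (3) for $\Lambda_1$ needs proof. While a triangle is required and six vertices outside
$T_1$ remain, take a triangle among them. Cover the remaining vertices outside $T_1$ by at
most two disjoint paths. Lay these along the required cycles and paths, using one vertex of
$T_1$ to close each cycle and one where the two paths meet. This uses at most $w/4+O(1)$
vertices of $T_1$, and the rest of $T_1$ fills the remaining positions.

Now let $w=\Theta(n)$, and let $V_1,V_2$ be as in (E), with $|W\cap V_1|=\Theta(n)$. Let
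$T_i$ consist of the vertices of $W\cap V_i$ that are full to $V_i$ and have at most
$\rho n$ neighbours outside it. Few vertices of $W$ lie outside $T_1\cup T_2$. Let $W_1$
consist of the vertices of $W$ with at least $n/10$ neighbours in $V_1$, and let $W_2$ be
the rest.

If $|T_2|=o(n)$, then any two vertices of $W_2$ have at least $n/4$ common connectors.
We then let $\Lambda_2$ be complete and redefine $T_2=W_2$.

If $|T_i|=\Theta(n)$, obtain $\Lambda_i$ from $G[W_i]$ by adding the pairs that have an end
outside $T_i$ and at least $n/30$ common connectors. Every vertex of $W_i$ has at least
$n/20$ neighbours in $W\cap V_i$ or in $U\cap V_i$, so it has $\Theta(n)$
$\Lambda_i$-neighbours in $T_i$. Properties (1) and (2) follow. For (3), fix the vertices
outside $T_i$ at positions far from each other and from the prescribed ends. Colour the free
positions properly with three nearly equal classes, split the free vertices of $T_i$ at
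random accordingly, and apply Lemma~\ref{fill}.
\end{proof}

If $w\le3k+1$, apply Lemma~\ref{mixed} to $W_2$ and finish by Claim~\ref{sides}.
So let $w\ge3k+2$.

We work in $G\cup\Lambda_1\cup\Lambda_2$, and call $W_i$ \emph{side $i$}. An
\emph{$(a,b)$-cycle} has $a$ vertices on side $1$ and $b$ on side $2$. If it has an edge
within side $i$ with an end in $Q_i$, then it can be \emph{lengthened} on that side by any
amount for which there is room: insert a common neighbour from $T_i$, and leave the
remaining positions to (3).

The vertices of $Q_1$ are \emph{rows} and those of $Q_2$ are \emph{columns}. Since
$2\delta>n$, a nonadjacent row $u$ and column $v$ have three common neighbours in $G$.
Fix a set $Y(u,v)$ of three of them.

A bounded number of vertices of $W_2$ that are adjacent to enough rows may be \emph{moved},
that is, counted on side $1$. An edge from such a vertex to a row can be lengthened through
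another row adjacent to it. If the vertex is not otherwise used, we put it between two such
rows, in three free consecutive positions of side $1$. When at most $48$ vertices are moved,
$200$ adjacent rows are enough for the constructions below.

\begin{clm}\label{grid}
After moving vertices and possibly exchanging the sides, side $1$ has unbounded size and one
of the following holds.
\begin{itemize}
\item[\rm(I)] There are four rows and $\min\{4,|W_2|\}$ columns, with no edge between them,
such that none of their sets $Y(u,v)$ meets side $2$.
\item[\rm(II)] There are two disjoint cycles: a $(2,2)$-cycle that can be lengthened on both
sides, and a $(2,1)$- or $(3,1)$-cycle that can be lengthened on side $1$.
\end{itemize}
\end{clm}

\begin{proof}
If $|W_2|$ is bounded, move the vertices of $W_2$ adjacent to unboundedly many rows, and
choose four rows adjacent to none of the others. This gives (I).

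Otherwise $|Q_1|,|Q_2|\to\infty$. Call a vertex of $W_i$ \emph{stuck} if it has fewer than
$200$ neighbours in $Q_{3-i}$. By the bipartite Ramsey theorem, there are unboundedly many
rows and columns such that one of the following holds for all their pairs $(u,v)$.
\begin{itemize}
\item $u$ and $v$ are adjacent. Then (II) is immediate.
\item $u$ and $v$ are nonadjacent and $Y(u,v)$ has no stuck vertex of $W_2$, or the same with
the sides exchanged. Choose four rows and four columns, and move the vertices of $W_2$ in
their sets $Y(u,v)$. This gives (I).
\item $u$ and $v$ are nonadjacent and $Y(u,v)=\{y_1,y_2,y_3\}$, with $y_1\in W_1$ and
$y_2\in W_2$ stuck. For one pair, $uy_1vy_3$ or $uy_2vy_3$ is the second cycle of (II),
possibly with the sides exchanged. A stuck vertex occurs in fewer than $200$ rows or fewer
than $200$ columns, so the cycle $uy_1vy_2$ of some other pair is disjoint from it. \qedhere
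\end{itemize}
\end{proof}

List the parts of $\pi$ in increasing order, and assign to side $2$ the longest initial
segment that fits. Let $r$ be the number of vertices of side $2$ left over. If $r=0$, we
finish by Claim~\ref{sides}. Otherwise let $\ell$ be the next part, or the last part if the
next one is $3$. Then $\ell\ge4$ and $1\le r<\ell$.

It suffices to find disjoint cycles for some of the unassigned parts that together use
exactly $r$ vertices of side $2$. If $\ell-r=2$, there is another unassigned part of size at
least $4$, because $w\ge3k+2$ and side $1$ is large. If $\ell-r=1$, all the other unassigned
parts are at least $\ell$, and their sum is unbounded.

In case (II), use the second cycle if $r=1$, and the first if $2\le r\le\ell-2$. If
$r=\ell-1$, lengthen the first to a $(2,r-1)$-cycle and use the second for another part.

Now assume (I). Let $v,v'$ be columns, possibly equal, and let $u$ be a row. For distinct
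$y\in Y(u,v)$ and $y'\in Y(u,v')$, consider the path $vyuy'v'$, closed by $v'v$ if
$v\ne v'$. If both $y$ and $y'$ are connectors, use $vyuu'y''v'$ instead, where $u'$ is
another row and $y''\in Y(u',v')\setminus\{y\}$. We call the result a \emph{basic cycle}.
It has two or three vertices on side $1$ and can be lengthened there. It can also be
lengthened on side $2$ if $v\ne v'$. So one basic cycle suffices when $\ell-r\ge3$.

\medskip\noindent\textbf{Case 1.} $\ell-r=2$, so $r\ge2$.

If a row has a connector in one column and a vertex of $W$ in another, the resulting basic
cycle is a $(2,2)$-cycle, and we are done. The same holds if two rows have only connectors.
So we may assume that two rows $u,u'$ have no connectors.

Let $r=2$, and take two columns $v,v'$. If $Y(u,v)$ and $Y(u',v')$ share two vertices, we
have a $(2,2)$-cycle. Otherwise we have two disjoint basic $(3,1)$-cycles, which we use for
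$\ell$ and for another part of size at least $4$.

Let $r\ge3$, and take three columns $v,v',v''$. If $Y(u,v)=Y(u',v')=Y(u',v'')$, there is a
$(2,3)$-cycle $vyv'y'v''$, which we lengthen on side $2$. Otherwise Hall's theorem gives four
distinct vertices, two from the first set and one from each of the others. They yield
disjoint basic $(3,1)$- and $(3,2)$-cycles. Lengthen the latter to a $(3,r-1)$-cycle, and use
the former for another part.

\medskip\noindent\textbf{Case 2.} $\ell-r=1$, so $r\ge3$.

If two columns have a common neighbour on side $1$, or some row has distinct connectors in
two different columns, we get a $(1,2)$-cycle and lengthen it on side $2$. Otherwise, in each
row all columns but at most one have two vertices of $W$ in $Y(u,v)$, and no such vertex
occurs in two columns.

We put $r-2$ vertices of side $2$ on the cycle of weight $\ell$. The other two go on a further
cycle of weight at least $5$ or, if there is none (so that $\ell=4$), on two further cycles of
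weight $4$. Choose basic cycles for these further parts first, with different rows and columns
and without connectors. Two unused rows and the remaining columns give a basic cycle for
$\ell$, disjoint from them.

\medskip
In every case $G$ has a $\pi$-cover. This contradiction proves Theorem~\ref{main}. \qed

\section{Concluding remarks}\label{conc}

Four examples justify Remark (1). As before, $m=n-w$.

\medskip\noindent\textbf{Example 1.}
Let $q\ge1$ and $u=\min\{m,q-1\}$. Take a set $Z$ of $u$ connectors and a set $C\subseteq W$
of size $q-1-u$. Put a complete bipartite graph with nearly equal sides on $W\setminus C$,
join every vertex of $C\cup Z$ to all other vertices of $W$, and leave the other connectors
isolated. Then $\delta(W)=\lceil(w+q+u)/2\rceil-1$. Every cycle of odd weight meets
$C\cup Z$, which has only $q-1$ vertices. So there is no $\pi$-cover.

\medskip\noindent\textbf{Example 2.}
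If $w>n/2$, take a complete bipartite graph whose larger side has $\lfloor n/2\rfloor+1$
vertices and lies in $W$. If $w\le n/2$, choose $v\in W$ and take a clique of order
$\lceil n/2\rceil$ that contains $W-v$ but not $v$. Join $v$ to one vertex of the clique and
to all other vertices outside it. In both graphs $\delta(W)\ge\lceil n/2\rceil-1$, and no
disjoint cycles cover $W$.

\medskip\noindent\textbf{Example 3.}
Let $n$ and $k$ be even, $\pi=(3,\dots,3,5)$ and $m\ge2k$. Take two cliques of order $n/2$,
each containing half of $W$, and join the two halves of $W$ by a perfect matching. Then
$\delta(W)=n/2$, and the second condition of \eqref{hyp} holds. A cycle meeting both cliques
has at least two vertices of $W$ in each. So a $\pi$-cover would have $0$ or $2$ vertices of
$W$ modulo $3$ in each clique, whereas $w/2\equiv1\pmod3$. Thus the first inequality in
\eqref{hyp} must be strict.

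\medskip\noindent\textbf{Example 4.}
This adapts Example 2 of Jiang and Yan \cite{JY}. Let $p$ be a large multiple of $3$, and let
$w=p^2+p$, $m=p^2$ and $\pi=(3,\dots,3)$. Choose $v,x_1,\dots,x_p\in W$. Make $W-v$ complete,
except that $\{x_1,\dots,x_p\}$ is independent. Join $v$ to all the $x_i$ and all the
connectors. Split the connectors into $p$ groups of size $p$, and join $x_i$ to the $i$th
group. Then
\[
\delta(W)=w-2=\frac n2+\sqrt{n/8}-O(1),
\]
and \eqref{hyp} holds. But $v$ lies on no cycle of weight $3$.

\medskip
Our proof needs $w$ to be large. It leaves open Conjecture~\ref{Wang} for small $n$, just as
Theorem~\ref{Abbasi} leaves open El-Zahar's conjecture for small $n$. We end with two
questions.

\begin{problem}
Does Theorem~\ref{main} hold without the assumption $w\ge w_0$?
\end{problem}

\begin{problem}
Is the term $\sqrt n$ needed when $w=3k+1$? For which partitions can the first inequality in
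\eqref{hyp} be relaxed to $\delta(W)\ge n/2$?
\end{problem}

\end{document}
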